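\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\h}{\lie{h}}
\newcommand{\m}{\lie{m}}
\newcommand{\la}{\lie{a}}
\newcommand{\lc}{\lie{c}}
\newcommand{\fl}{\lie{l}}
\newcommand{\mr}{\m_{reg}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Lie}{\mathrm{Lie}\,}
\newcommand{\git}{/\!\!/}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}
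\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\begin{document}
\title{Higgs bundles, non-abelian gerbes and cameral data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_\R$ be any real form of a connected complex reductive group. We describe the regular locus of every fibre of the Hitchin map for $G_\R$-Higgs bundles, the nilpotent cone included, by non-abelian cameral data. These are equivariant principal bundles on the cover associated with the restricted Weyl group, together with unit sections along the derived ramification divisors. The description holds over any complex scheme locally of finite type and for any twisting line bundle. Over a curve, we also determine the closure of the regular locus in each fibre with reduced cameral cover. It is an explicit union of connected components, and it is always the whole fibre precisely when no indivisible restricted root has multiplicity one.
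\end{abstract}
\maketitle

\section{Introduction}

The moduli space of Higgs bundles for a complex reductive group $G$ is fibred over an affine space, and the general fibre is of abelian nature \cite{Hi}. Donagi and Gaitsgory \cite{DG} gave a form of this statement which is valid for all fibres: everywhere regular Higgs bundles are equivalent to certain torus bundles on a cameral cover, however singular the cover may be. Ng\^o \cite{Ng} showed that, when the cover is reduced, these Higgs bundles are dense in the fibre. Our goal is to find the form that these two theorems take for real groups.

Let $G_\R$ be a real form of $G$, with holomorphic Cartan involution $\theta$ and Cartan decomposition $\g=\h\oplus\m$. Put $K=(G^\theta)^0$ and $G_\theta=\{g: g^{-1}\theta(g)\in Z(G)\}$, and fix a closed subgroup $K\subset H\subset G_\theta$. An $L$-twisted Higgs bundle is a principal $H$-bundle $E$ with a section $\phi$ of $E(\m)\otimes L$. The choice $H=G^\theta$ gives $G_\R$-Higgs bundles, and $H=G_\theta$ gives $N_G(G_\R)$-Higgs bundles. Let $\la\subset\m$ be a Cartan subspace and $W$ the restricted Weyl group. The Hitchin map assigns to $(E,\phi)$ a section $b$ of $\la\otimes L/W$, and $b$ determines a ramified $W$-cover of the base.

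Garc\'ia-Prada and Pe\'on-Nieto \cite{GP} studied the quasi-split case. They proved that regular $N_G(G_\R)$-Higgs bundles form an abelian gerbe and described it by torus bundles. The band of this gerbe was studied further by Leslie \cite{Le} and by Hameister--Morrissey \cite{HM}; the latter also determined the space of regular orbits for all real forms. Outside the quasi-split case, regular centralisers are not abelian. Non-abelian spectral data are known for several classical groups \cite{HS,BS}. Fr\"uh \cite{Fr} constructed an abelianised fibration for every real form and described its general fibres up to a finite discrepancy, and Fr\"uh--Pe\'on-Nieto \cite{FP} treated the non-abelian gerbe of $\mathrm U(p,q)$.

We work with the reductive group $M=C_H(\la)$. Up to a central twist, a cameral datum is a $W$-equivariant $M$-bundle $P$ on the cover, together with a unit section of $P(\g_\alpha)$ along each ramification divisor $D_\alpha$. This section prescribes the action of the reflection $s_\alpha$ there. The precise notion is in Definition \ref{def:cam}.

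\begin{thmA}
Let $G_\R$ and $H$ be arbitrary. For every scheme $S$ locally of finite type over $\C$, every line bundle $L$ on $S$ and every section $b$ of $\la\otimes L/W$, the groupoid of everywhere regular Higgs bundles over $b$ is equivalent to the groupoid of cameral data over $b$. The equivalence is compatible with pullback.
\end{thmA}

For special $b$, the subscheme $D_\alpha$ is not a divisor, and the theorem would be false if the unit sections were taken on it (Example \ref{ex:su21}). They must be taken on the derived zero scheme of $\alpha$. We implement this by an explicit group action, so that no derived geometry is needed. The other main point is that no further data or conditions arise where several walls meet (Lemma \ref{lm:onto} and Proposition \ref{prop:loctriv}).

We then ask how much of the full Hitchin fibre is reached by cameral data. Let $K_1$ be the normal subgroup of $K$ generated by $C_K(\la)^0$. Call $x\in\m$ \textbf{almost regular} if its image in $\m\git K_1$ has finite stabiliser in $K/K_1$. For split groups this means regular. For $\mathrm{SU}(n,n)$ it means that one of the two off-diagonal blocks of $x$ is invertible.

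\begin{thmB}
Let $X$ be a connected smooth projective curve, $L$ any line bundle and $b$ a point of the Hitchin base with reduced cameral cover. The closure of the regular locus in the Hitchin fibre over $b$ consists exactly of the Higgs bundles which are everywhere almost regular. It is a union of connected components of the fibre. It is the whole fibre for all such $(X,L,b)$ if and only if no indivisible restricted root has multiplicity one.
\end{thmB}

Section \ref{sec:prelim} recalls the results of Kostant--Rallis and defines cameral data. Section \ref{sec:local} shows that untwisted cameral data form a gerbe, and identifies its automorphism group with the regular centraliser. The comparison map is a projection from a parabolic subgroup to its Levi factor. This idea comes from \cite{DG,Ng}, and an abelianised version of it appears in \cite{Fr}. Section \ref{sec:global} proves Theorem A and decides when the Hitchin map has a regular section, which is known for even degree by \cite{GP,GPR}. Section \ref{sec:closure} proves Theorem B. It uses Musta\c t\u a's theorem on jet schemes, which Eisenbud and Frenkel applied to the adjoint quotient in the appendix to \cite{Mu}. The Lie theory and the singularity theory that we need are placed in two appendices.

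The proof of Theorem A is uniform. That of Theorem B uses the classification of real forms and the magical triples of \cite{BCGGO}. We do not describe the components of the fibre which contain no regular Higgs bundle.

\section{Higgs bundles and the Hitchin map}\label{sec:prelim}

\subsection{Notation}
The group $G$ is connected, and $B$ is a non-degenerate symmetric form on $\g$ invariant under $G$ and $\theta$. Bundles are locally trivial in the \'etale topology. Centralisers of $x$ are denoted by $\g^x,\h^x,\m^x$. Put $A=\exp\la$, $r=\dim\la$ and $\lc=\la/W$. Let $\pi:\la\to\lc$ and $\chi:\m\to\m\git K=\lc$ be the quotient maps.

We write $\Sigma$ for the set of \emph{indivisible} restricted roots, and $\alpha_1,\dots,\alpha_l$ for a basis. For $\alpha\in\Sigma$ put $\la_\alpha=\ker\alpha$, $m_\alpha=\dim\g_\alpha$ and $m_{2\alpha}=\dim\g_{2\alpha}\geq0$. Let $\g_0$ and $\h_0$ be the centralisers of $\la$ in $\g$ and $\h$, and let $\delta=\prod_{\alpha\in\Sigma}\alpha\in\C[\lc]$. The set $\mr$ of regular elements consists of those whose $K$-orbit has maximal dimension.

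\begin{fact}[\cite{KR}]\label{fact:KR}
The map $\chi$ is flat with reduced fibres, and it is smooth along $\mr$. Each fibre meets $\mr$ in a single $G_\theta$-orbit, which is dense. Thus $H\times\mr\to\mr\times_\lc\mr$ is smooth, and it is onto if $H=G_\theta$. The fibres over $\{\delta\ne0\}$ are single $K$-orbits. We have $\dim Gx=2\dim Kx$ for $x\in\m$, and $G_\theta=K\,Z(G)\,(A\cap G_\theta)$.
\end{fact}

\begin{fact}[\cite{KR,GPR}]\label{fact:split}
There is a $\theta$-stable connected reductive subgroup $\hat G\subset G$ with maximal torus $A$ and root system $\Sigma$. Its Lie algebra has a principal $\lie{sl}_2$-triple $(e',h',f')$ with $e',f'\in\m$. One has $\m^{e'}=\hat\g^{e'}$. Kostant's section $\kappa:\lc\to e'+\hat\g^{f'}$ for $\hat\g$ takes values in $\mr$ and is a section of $\chi$.
\end{fact}

Fix $\hat G$ and put $\hat K=(\hat G^\theta)^0$. Let $\lambda:\C^\times\to\hat K$ be the cocharacter with derivative $h'$, so that
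\begin{equation}\label{eq:kappa}
\kappa(t^2\cdot b)=t^2\,\Ad(\lambda(t)^{-1})\,\kappa(b).
\end{equation}
The element $h'$ is conjugate to the sum $2\check\rho$ of the positive coroots of $\Sigma$, whose eigenvalues on $\g$ are even. Hence $z=\lambda(-1)$ is central in $G$.

Let $L$ be a line bundle on $S$ and $b$ a section of $\la\otimes L/W$. The \textbf{cameral cover} $q:\ol S_b\to S$ is the pullback of $\la\otimes L\to\la\otimes L/W$. Each $\alpha\in\Sigma$ gives a section of $q^*L$, with zero scheme $D_\alpha$. We denote by $\mathbf{Higgs}_{reg}(S,L,b)$ the groupoid of Higgs bundles $(E,\phi)$ such that $\chi(\phi)=b$ and $\phi$ is everywhere regular.

\subsection{Cameral data}
Every $w\in W$ has a representative $n\in\hat K$, and two representatives differ by an element of $A$. Since $A$ commutes with $M$, conjugation by $n$ defines an action of $W$ on $M$.

For $\alpha\in\Sigma$, choose $e_\alpha\in\hat\g_\alpha$ with $[e_\alpha,-\theta e_\alpha]=\check\alpha$. It is unique up to sign. Let $V_\alpha=V_{-\alpha}$ be the space of linear maps $\hat\g_\alpha\oplus\hat\g_{-\alpha}\to\g$ which commute with $\ad\,\la$ and with $\theta$. Evaluation at $e_\alpha$ identifies $V_\alpha$ with $\g_\alpha$. It carries the non-degenerate symmetric form
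\[
\langle v,v'\rangle=B(ve_\alpha,\theta v'e_\alpha)/B(e_\alpha,\theta e_\alpha).
\]
Let $\Sph_\alpha=\{v:\langle v,v\rangle=1\}$, let $\iota_\alpha\in\Sph_\alpha$ be the inclusion map, and put $T_\alpha=\iota_\alpha^\perp$. The formulas $mv=\Ad(m)\circ v$ and $wv=\Ad(n)\circ v\circ\Ad(n)^{-1}$ define an isometric action of $M\rtimes W$ on the family $(V_\alpha)$, with $w\iota_\alpha=\iota_{w\alpha}$.

If $v\in\Sph_\alpha$ and $y=ve_\alpha$, then $[y,\theta y]\in\la$, and pairing with $\la$ shows that $(y,\check\alpha,-\theta y)$ is an $\lie{sl}_2$-triple. So $n(y)=\exp\frac\pi2(y+\theta y)\in K$ represents $s_\alpha$, and $n(y)^2=\check\alpha(-1)$. Define
\[
\nu_\alpha:\Sph_\alpha\to M,\qquad \nu_\alpha(v)=n(ve_\alpha)\,n(e_\alpha)^{-1}.
\]
This map does not depend on the signs of $\alpha$ and $e_\alpha$, and it satisfies
\begin{equation}\label{eq:nu}
\nu_\alpha(\iota_\alpha)=1,\qquad \nu_\alpha(-\iota_\alpha)=\check\alpha(-1),\qquad \nu_\alpha(mv)=m\,\nu_\alpha(v)\,s_\alpha(m)^{-1}.
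\end{equation}

Let $Y$ be the variety of tuples $(a,(v_\alpha,c_\alpha)_{\alpha\in\Sigma})$, with $a\in\la$, $v_\alpha\in V_\alpha$ and $c_\alpha\in\C$, such that
\[
v_{-\alpha}=v_\alpha,\qquad c_{-\alpha}=-c_\alpha,\qquad \langle v_\alpha,v_\alpha\rangle=1+\alpha(a)c_\alpha .
\]
It is smooth over $\la$, because $v_\alpha$ and $\alpha(a)$ never vanish together. The vector group $U=\{(u_\alpha)\in\prod V_\alpha: u_{-\alpha}=-u_\alpha\}$ acts on $Y$ over $\la$ by
\[
(v_\alpha,c_\alpha)\mapsto\big(v_\alpha+\alpha(a)u_\alpha,\ c_\alpha+2\langle v_\alpha,u_\alpha\rangle+\alpha(a)\langle u_\alpha,u_\alpha\rangle\big).
\]
Together with the action of $M$ on the $v_\alpha$, this gives an action of $\Gamma=U\rtimes M$. The group $W$ acts compatibly on $Y$ and $\Gamma$, permuting the indices. To allow for the twist by $L$, put
\[
M^+=(M\times\C^\times)/\langle(z,-1)\rangle,\qquad \Gamma^+=U\rtimes M^+,\qquad \tau[m,t]=t^2 .
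\]
Here $t$ is fixed by $W$, and multiplies $a,v_\alpha,c_\alpha,u_\alpha$ by $t^2,1,t^{-2},t^{-2}$ respectively. The kernel of the character $\tau$ on $\Gamma^+$ is $\Gamma$.

\begin{defi}\label{def:cam}
A \textbf{cameral datum} over $(S,L,b)$ consists of:
\begin{enumerate}
\item a $W$-equivariant principal $\Gamma^+$-bundle $\mc P$ on $\ol S_b$, so that $w(pg)=w(p)w(g)$, with a $W$-equivariant isomorphism $\tau(\mc P)\cong q^*L$;
\item a $W$-equivariant section $\beta$ of $\mc P(Y)$ lifting the tautological section of $\la\otimes q^*L$.
\end{enumerate}
Put $P=\mc P/U$. Over $D_\alpha$, the component $v_\alpha$ of $\beta$ is an equivariant map $P|_{D_\alpha}\to\Sph_\alpha$. We require that
\begin{equation}\label{eq:star}\tag{$*$}
s_\alpha(p)=p\cdot\nu_\alpha(v_\alpha(p))\quad\text{for all $\alpha\in\Sigma$ and all $\C$-points $p$ of $P|_{D_\alpha}$.}
\end{equation}
We denote the groupoid of cameral data by $\mc Cam(S,L,b)$.
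\end{defi}

By \eqref{eq:nu}, it is enough to check \eqref{eq:star} at one point of each fibre.

\begin{rk}
Suppose that every $D_\alpha$ is a Cartier divisor. Then $c_\alpha$ is determined by $v_\alpha$, and $U$ acts freely on local sections, with quotient the sheaf of unit sections on $D_\alpha$. A cameral datum is then just the equivariant $M^+$-bundle $P$, with $\tau(P)\cong q^*L$, and an equivariant family of sections of $P(\Sph_\alpha)|_{D_\alpha}$ satisfying \eqref{eq:star}. For a complex group $\Sph_\alpha\cong\C^\times$, and these sections play the role of the isomorphisms $\beta_i$ of \cite{DG}.
\end{rk}

\section{The local situation: untwisted Higgs bundles}\label{sec:local}

In this section $H=G_\theta$ and $\fl=\Lie M$. The bundle $L$ is trivial, so that $\mc P$ reduces to a $\Gamma$-bundle. Let $J\subset H\times\lc$ be the stabiliser of $\kappa$. By Fact \ref{fact:KR}, $J$ is smooth over $\lc$ and $[\mr/H]\cong BJ$. We shall prove that cameral data form the same gerbe.

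\subsection{The gerbe of cameral data}
Let $Z$ be a smooth affine $\la$-scheme with a compatible action of $W$. Denote by $R(Z)$ the $\lc$-scheme whose points over $b:S\to\lc$ are the $W$-equivariant $\la$-morphisms $\ol S_b\to Z$. It is the fixed locus of $W$ in a Weil restriction along a finite flat map. Hence it is smooth and affine over $\lc$, by \cite[\S7.6]{BLR} and \cite[Proposition 3.4]{Ed}.

The trivial bundle with the section $y_0(a)=(a,(\iota_\alpha,0))$ is a cameral datum, which we call \textbf{constant}. Its automorphism group is the stabiliser $\mc J$ of $y_0$ in $R(\Gamma\times\la)$. Put
\[
\mc Q=\Big(\bigoplus_{\alpha>0}\C[\la_\alpha]\otimes T_\alpha\Big)^W .
\]

\begin{lm}\label{lm:orbit}
The orbit map $o:R(\Gamma\times\la)\to R(Y)$ of $y_0$ is smooth. The group scheme $\mc J$ is smooth and affine over $\lc$, and there is an exact sequence of graded $\C[\lc]$-modules
\begin{equation}\label{eq:lie}
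0\to\Lie\mc J\to(\C[\la]\otimes\fl)^W\to\mc Q\to0 .
\end{equation}
\end{lm}

\begin{proof}
A vertical vector field along $y_0$ is a family of polynomial maps $(\dot v_\alpha,\dot c_\alpha)_{\alpha>0}$ with $2\langle\iota_\alpha,\dot v_\alpha\rangle=\alpha\dot c_\alpha$. An element $u\in\C[\la]\otimes U$ gives the field $(\alpha u_\alpha,2\langle\iota_\alpha,u_\alpha\rangle)$. This map is injective, and restricting $\dot v_\alpha$ to $\la_\alpha$ identifies its cokernel with $\bigoplus\C[\la_\alpha]\otimes T_\alpha$. Now take $W$-invariants. The differential of $o$ along the identity has the same kernel and cokernel as
\[
(\C[\la]\otimes\fl)^W\to\mc Q,\qquad \xi\mapsto(\xi\iota_\alpha|_{\la_\alpha})_\alpha .
\]
This map is onto by Lemma \ref{lm:onto}. By homogeneity the relative differential of $o$ is onto everywhere, and the assertions follow.
\end{proof}

Every point of $\lc$ can be written $\pi(a)$, where the set $\Sigma_a$ of roots vanishing at $a$ has a basis $\{\alpha_i\}_{i\in I}$ made of simple roots. We always choose $a$ in this way. Its stabiliser $W_I$ is generated by the $s_{\alpha_i}$, $i\in I$. The fibre of $\pi$ is $W\times^{W_I}\mathrm{Spec}\,\Lambda$, where $\Lambda$ is the coinvariant algebra of $W_I$ in coordinates centred at $a$. This algebra is graded. The roots in $\Sigma_a$ have degree one, and the other roots are units.

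\begin{prop}\label{prop:loctriv}
Every cameral datum is isomorphic to the constant one, \'etale locally on $S$.
\end{prop}

\begin{proof}
Let $x\in S(\C)$ and $b(x)=\pi(a)$. By Lemma \ref{lm:trans} there is a point $p\in P$ over $(x,a)$ with $v_{\alpha_i}(p)=\iota_{\alpha_i}$ for $i\in I$. By \eqref{eq:star} it is fixed by $W_I$. By equivariance, $v_\alpha(p)=\iota_\alpha$ for all $\alpha\in\Sigma_a$.

A finite group acting on a complex affine space has a fixed point. So $p$ lifts to a $W_I$-fixed point of $\mc P$, and this point extends, order by order, to an equivariant section over $\mathrm{Spec}\,\Lambda$. We obtain a $W$-equivariant section of $\mc P$ over $q^{-1}(x)$. The scheme of equivariant sections of $\mc P$ is smooth over $S$, for the same reason as $R(Z)$. Hence the section extends over an \'etale neighbourhood of $x$. There the datum is given by a map $y:S\to R(Y)$. Since $o$ is smooth, it is enough to show that $y(x)$ lies in the orbit of $y_0$.

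Write $R(Y)_{\pi(a)}=Y'\times Y''$, where $Y'$ collects the components $(v_\alpha,c_\alpha)\in(V_\alpha\otimes\Lambda)\times\Lambda$ with $\alpha\in\Sigma_a$, and $Y''$ the remaining ones. The roots outside $\Sigma_a$ are units, so the corresponding part of $U(\Lambda)^{W_I}$ acts transitively on $Y''$. It acts trivially on $Y'$. Thus the orbit of $y_0$ is $O'\times Y''$, and $O'$ is open by Lemma \ref{lm:orbit}.

Let $\sigma_t$ multiply the degree $k$ part of $\Lambda$ by $t^k$. The action $(v_\alpha,c_\alpha)\mapsto(\sigma_tv_\alpha,t\sigma_tc_\alpha)$ of $\C^\times$ on $Y'$ fixes the component $y_0'$ of $y_0$. It is compatible with the automorphisms $(u_\alpha,m)\mapsto(t\sigma_tu_\alpha,\sigma_tm)$ of the acting group, so it preserves $O'$. As $t\to0$, the component $y'$ of $y(x)$ tends to $y_0'$, because $v_\alpha$ has constant term $\iota_\alpha$. Since $O'$ is open, $y'\in O'$.
\end{proof}

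\subsection{The regular centraliser}
Let $a\in\la$ be regular and $j\in J_{\pi(a)}$. Choose $y\in\hat K$ with $\Ad(y)\kappa(\pi a)=a$, and put
\begin{equation}\label{eq:rho}
\rho(j,a)=yjy^{-1}\in M .
\end{equation}
Any $y\in\hat G$ with this property gives the same element, since two choices differ by an element of $A$.

\begin{lm}\label{lm:rho}
The map $\rho$ extends to a $W$-equivariant homomorphism $J\times_\lc\la\to M$. It lifts to a homomorphism $\tilde\rho:J\to\mc J$, which is an isomorphism over $\{\delta\neq0\}$.
\end{lm}

\begin{proof}
Put $e=\sum e_{\alpha_i}$. The elements $a+e$ and $\kappa(\pi a)$ are regular in $\hat\g$ and have the same invariants. So, by \cite{Ko}, the scheme
\[
\mc K=\{(k,a)\in\hat G\times\la:\Ad(k)\kappa(\pi a)=a+e\}
\]
is smooth and surjective over $\la$. Let $Q=C_G(\la)N$ be the parabolic subgroup of $G$ defined by the positive restricted roots. If $a$ is regular, then $a+e=\Ad(u)a$ for some $u\in N\cap\hat G$, and therefore $kjk^{-1}=u\rho(j,a)u^{-1}$.

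The part lying over regular $a$ is schematically dense in any smooth $\la$-scheme. Hence $kjk^{-1}\in Q$ on all of $J\times_\lc\mc K$, and its projection to $C_G(\la)$ descends to an extension of $\rho$. For the same reason the extension takes values in $M$, is multiplicative and is $W$-equivariant.

Suppose that $\alpha_i(a)=0$, and write $kjk^{-1}=\rho(j,a)\exp\eta$ with $\eta\in\Lie N$. This element centralises $a+e$, and the $\g_{\alpha_i}$-component of $\Ad(\exp\eta)(a+e)$ is $e_{\alpha_i}$. So $\rho(j,a)$ fixes $e_{\alpha_i}$. By equivariance, $\rho\,\iota_\alpha=\iota_\alpha$ on the reduced divisor $J\times_\lc\la_\alpha$, for every $\alpha$. Thus $u_\alpha=(\iota_\alpha-\rho\,\iota_\alpha)/\alpha$ is a regular map on $J\times_\lc\la$.

For regular $a$, the stabiliser of $y_0(a)$ in $\Gamma$ projects isomorphically to $M$, and $(u,\rho)$ is the lift of $\rho$ to it. By density, $(u,\rho)$ is an equivariant homomorphism to $\Gamma$ which fixes $y_0$. It defines $\tilde\rho$. The last assertion follows from \eqref{eq:rho}.
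\end{proof}

By \eqref{eq:kappa} and \eqref{eq:rho},
\begin{equation}\label{eq:Gm}
\rho(\lambda(t)^{-1}j\lambda(t),t^2a)=\rho(j,a),\qquad \rho(z,a)=z .
\end{equation}
In particular, $\tilde\rho$ is $\C^\times$-equivariant.

\begin{thm}\label{thm:band}
The homomorphism $\tilde\rho:J\to\mc J$ is an isomorphism.
\end{thm}

\begin{proof}
\emph{Lie algebras.} The map $\Lie J\to\Lie\mc J$ is an injection of graded free $\C[\lc]$-modules of the same rank. Write $\deg$ for the sum of the degrees of a homogeneous basis. The determinant of the map is a non-zero constant as soon as both modules have the same $\deg$.

By \eqref{eq:Gm}, the degrees for $\Lie J$ are half the eigenvalues of $\ad\,h'$ on $\Lie J_0=\h^{e'}+\lie z(\g)$. The $\lie{sl}_2$-module $\g$ has $\dim\g_0$ irreducible summands. So half the trace of $\ad\,h'$ on $\g^{e'}$ is $\frac12(\dim\g-\dim\g_0)$. In the same way, half the trace on $\m^{e'}=\hat\g^{e'}$ is $\frac12|\Sigma|$. Hence
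\[
\deg\Lie J=\sum_{\alpha>0}(m_\alpha+m_{2\alpha}-1).
\]
For any $W$-module $F$, expanding Molien's series at $1$ shows that $\deg(\C[\la]\otimes F)^W$ is the sum over $\alpha>0$ of the dimensions of the $(-1)$-eigenspaces of $s_\alpha$ on $F$. For $F=\fl$ this is $\sum_{\alpha>0}(m_\alpha-m_{2\alpha}-1)$, by Lemma \ref{lm:sl2}. By Lemma \ref{lm:onto}, the determinant of the first map in \eqref{eq:lie} has degree $\sum_{\alpha>0}2m_{2\alpha}$. Adding these gives $\deg\Lie\mc J=\deg\Lie J$.

So $\tilde\rho$ is \'etale. Its kernel is \'etale and separated over $\lc$, and generically trivial, hence trivial. Therefore $\tilde\rho$ is an open immersion.

\emph{Components.} Fix $a$ and $I$ as above, and let $M_I\subset M$ be the stabiliser of the $\iota_{\alpha_i}$, $i\in I$. Evaluation at $a$ gives a homomorphism $\mc J_{\pi(a)}\to M_I$. Its kernel is unipotent, hence connected, so it lies in the image of $J_{\pi(a)}$. It remains to show that $\rho(\cdot,a)$ maps onto $M_I$.

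The group $M_I$ centralises the Levi subgroup $\hat G_I=C_{\hat G}(a)$. Let $x_n\in\m$ be a regular nilpotent element of $\hat\g_I$, and put $x=a+x_n$. This element is regular in $\hat\g$. By Fact \ref{fact:KR} for $\hat G$, we have $x=\Ad(y)\kappa(\pi a)$ with $y\in\hat G_\theta$. All restricted roots are trivial on $Z(\hat G)\subset A$, so $Z(\hat G)\subset Z(G)$ and $y\in G_\theta$.

Put $e_I=\sum_{i\in I}e_{\alpha_i}$, and choose $g\in\hat G_I$ with $\Ad(g)x=a+e_I$. The operator $\ad(a+e_I)$ is invertible on the nilradical of the standard parabolic subalgebra of $\hat\g$ with Levi factor $\hat\g_I$. So there is $u\in N\cap\hat G$ with $\Ad(u)(a+e_I)=a+e$. Given $m\in M_I$, put $j=y^{-1}my\in J_{\pi(a)}$ and $k=ugy$. Then $kjk^{-1}=umu^{-1}$, and hence $\rho(j,a)=m$.
\end{proof}

\section{The global situation: twisted Higgs bundles}\label{sec:global}

We return to arbitrary $H$ and $L$, and prove Theorem A.

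\begin{thm}\label{thm:A}
There are equivalences $\mathbf{Higgs}_{reg}(S,L,b)\cong\mc Cam(S,L,b)$, compatible with pullback.
\end{thm}

\begin{proof}
Assume first that $H=G_\theta$ and that $L$ has a square root $\ell$. By \eqref{eq:kappa}, the cocharacter $\lambda^{-1}$ and the section $\kappa$ associate with $\ell$ a Higgs bundle $\mc E_\ell$ over $b$. Similarly, $t\mapsto[1,t]$ and $y_0$ give a cameral datum $\mc C_\ell$. By Fact \ref{fact:KR} and Proposition \ref{prop:loctriv}, all objects on the two sides are locally isomorphic to $\mc E_\ell$ and $\mc C_\ell$ respectively. Their automorphism groups are the twists of $J$ and $\mc J$ by $\ell$, and these are identified by Theorem \ref{thm:band} and \eqref{eq:Gm}. So
\[
F_\ell(\mc E)=\mathrm{Isom}(\mc E_\ell,\mc E)\times^{\mathrm{Aut}(\mc E_\ell)}\mc C_\ell
\]
is an equivalence.

An isomorphism of square roots $\ell\cong\ell'$ induces $F_\ell\cong F_{\ell'}$. The automorphism $-1$ of $\ell$ acts by $z$ on both $\mc E_\ell$ and $\mc C_\ell$, so it acts trivially on $F_\ell$. Square roots exist locally and are locally isomorphic. The $F_\ell$ therefore glue to an equivalence for any $L$.

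Now let $H$ be arbitrary. By Fact \ref{fact:KR}, $H$ is normal in $G_\theta$, and $\Pi=G_\theta/H$ equals $C_{G_\theta}(\la)/M$. The group $W$ acts trivially on $\Pi$. A Higgs bundle for $H$ is a Higgs bundle for $G_\theta$ with a section of the associated $\Pi$-bundle $E(\Pi)$. A cameral datum for $H$ is a cameral datum for $G_\theta$ with a $W$-invariant section of $\mc P(\Pi)$.

Since $\hat K\subset H$, the $\Pi$-bundles of $\mc E_\ell$ and $\mc C_\ell$ are canonically trivial. Moreover $j$ and $\rho(j,a)$ have the same image in $\Pi$, by \eqref{eq:rho} and density. So corresponding objects satisfy $\mc P(\Pi)\cong q^*E(\Pi)$, functorially and $W$-equivariantly. Finally, $E(\Pi)$ is affine over $S$ and $(q_*\mc O)^W=\mc O_S$. Hence the invariant sections of $q^*E(\Pi)$ are the sections of $E(\Pi)$.
\end{proof}

Taking $S=X\times T$, for a curve $X$ and variable $T$, gives an isomorphism of moduli stacks over the whole Hitchin base. For many groups the section $\beta$ can be omitted.

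\begin{cor}\label{cor:reduced}
Suppose that $m_{2\alpha}=0$ and $\check\alpha(-1)\ne1$ for all $\alpha\in\Sigma$. Then $\mathbf{Higgs}_{reg}(S,L,b)$ is equivalent to the groupoid of $W$-equivariant $M^+$-bundles $P$ on $\ol S_b$, with $\tau(P)\cong q^*L$, such that $s_\alpha(p)\in p\,\nu_\alpha(\Sph_\alpha)$ for all $\alpha$ and all $\C$-points $p$ of $P|_{D_\alpha}$.
\end{cor}

\begin{proof}
As in Theorem \ref{thm:A}, we may take $H=G_\theta$ and $L$ trivial. The first part of the proof of Proposition \ref{prop:loctriv} shows that such bundles are equivariantly trivial, locally on $S$. So we must show that $\mc J\to R(M\times\la)$ is an isomorphism. It is so generically, and it is \'etale because $\mc Q=0$. As in Theorem \ref{thm:band}, it is then enough to check that $M^{W_I}\subset M_I$. An element $m$ fixed by $s_\alpha$ preserves $V_\alpha^{s_\alpha}$, which is $\C\iota_\alpha$ by Lemma \ref{lm:sl2}. So $m\iota_\alpha=\pm\iota_\alpha$, and \eqref{eq:nu} excludes the minus sign.
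\end{proof}

\begin{ex}
For $E_{6(-26)}$ we have $H=F_4$, $M=\mathrm{Spin}_8$, $W=S_3$ and $z=1$, and $M$ is transitive on each $\Sph_\alpha$. Over any $b$, regular Higgs bundles are thus the $S_3$-equivariant $\mathrm{Spin}_8$-bundles on $\ol S_b$ such that each transposition fixes a point in every fibre that it preserves.
\end{ex}

\begin{ex}\label{ex:su21}
For $\mathrm{SU}(2,1)$, the group $M=\C^\times$ acts on $V_\alpha=\C^2$ with weights $\pm3$, and $W$ acts trivially on both. Let $S$ be a point and $b=0$, so that $\ol S_b=\mathrm{Spec}\,\C[\alpha]/(\alpha^2)$. An automorphism of the constant datum is given by $m\in\mu_3$ and $u_\alpha\in\alpha T_\alpha$. We find $\mu_3\times\mathbb G_a$, the centraliser of a regular nilpotent element. Unit sections on the ordinary scheme $D_\alpha$ would only give $\mu_3$. In particular, the centraliser is not a group of equivariant maps $\ol S_b\to M$. The description of the band in the first version of \cite[\S4.6]{GP} must therefore be modified for this group.
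\end{ex}

Put $C=C_H(\hat\g)$ and $C^+=(C\times\C^\times)/\langle(z,-1)\rangle\subset M^+$.

\begin{cor}
For connected $S$, the following are equivalent:
\begin{enumerate}
\item the map $[\mr\otimes L/H]\to\la\otimes L/W$ has a section;
\item there is an everywhere regular nilpotent Higgs bundle on $S$;
\item $L$ is induced by $\tau$ from a principal $C^+$-bundle.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2). Given (2), restrict the cameral datum to the zero section $S\subset\ol S_0$. The $v_{\alpha_i}$ give an equivariant map $P|_S\to\prod\Sph_{\alpha_i}$. By Lemma \ref{lm:trans}, the $M^+$-orbits in the target are open and closed, and their stabilisers are conjugate to $C^+$ under $C_{G_\theta}(\la)$. This gives (3). Given (3), the homomorphism $[c,t]\mapsto c\lambda(t)^{-1}$ and $\kappa$ define a section, by \eqref{eq:kappa}.
\end{proof}

\section{The closure of the regular locus}\label{sec:closure}

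Let $X$ be a connected smooth projective curve of genus $g$. Let $\mc M_b$ be the stack of all $L$-twisted Higgs bundles on $X$ over $b$, and $\mc M_b^{reg}$ its regular locus. We assume that $\ol X_b$ is reduced, that is, $\delta(b)\neq0$. Every Higgs field in $\mc M_b$ is then regular outside the finitely many zeros of $\delta(b)$.

Put $\ol K=K/K_1$, and let $\Psi:\m\to\m\git K_1$ be the quotient map. The group $K_1$ is normal in $G_\theta$. The almost regular elements form an open subset of $\m$, stable under $G_\theta\times\C^\times$.

\begin{lm}\label{lm:ar}
An element $x$ is almost regular if and only if $\Psi(x)\in\Psi(\mr)$. In that case $\h^x\subset\Lie K_1$.
\end{lm}

\begin{proof}
The map $\m\git K_1\to\lc$ is flat, as $\C[\m]^{K_1}$ is a direct summand of $\C[\m]$. Its general fibre is $K/K_1C_K(\la)$, so all fibres have pure dimension $\dim\ol K$. In each fibre, $\Psi(\mr)$ is a dense finite union of $\ol K$-orbits, permuted transitively by $G_\theta$. These orbits therefore have dimension $\dim\ol K$, and all others have smaller dimension. The last assertion is clear.
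\end{proof}

\begin{prop}\label{prop:limit}
A Higgs bundle in the closure of $\mc M_b^{reg}$ is everywhere almost regular.
\end{prop}

\begin{proof}
It is the special member of a family in $\mc M_b$, parametrised by a smooth curve, whose other members are regular. Near a given point of $X$, the family is a holomorphic map $\phi(t,s)$ from a bidisc to $\m$. Here $s$ is the parameter, $\chi(\phi)$ does not depend on $s$, and $\phi$ is regular away from the origin.

Write $\h=\Lie K_1\oplus\ol\h$ as a sum of ideals. On $\mr$ we have $\ker d_x\chi=[\h,x]$. So, locally away from the origin, $\partial_s\phi=[\xi,\phi]$ with $\xi$ holomorphic and $\h$-valued. By Lemma \ref{lm:ar}, the $\ol\h$-component $\ol\xi$ of $\xi$ is unique. It is thus defined on the punctured bidisc, and it extends to the origin by Hartogs' theorem.

Solve $(\partial_sk)k^{-1}=\ol\xi$ with $k$ holomorphic and $K$-valued. Away from the origin, the $s$-derivative of $\Ad(k^{-1})\phi$ is tangent to the $K_1$-orbits. So $\Psi(\Ad(k^{-1})\phi)$ does not depend on $s$. Hence $\Psi(\phi(0,0))$ lies in the $\ol K$-orbit of $\Psi(\phi(0,s))$, and $\phi(0,0)$ is almost regular.
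\end{proof}

Let $\m_{rat}$ be the set of $x\in\m$ at which the fibre $\chi^{-1}(\chi(x))$ has a rational singularity.

\begin{lm}\label{lm:arc}
Let $\phi\in\m[[t]]$ satisfy $\phi(0)\in\m_{rat}$ and $\delta(\chi(\phi))\neq0$. There is $\tilde\phi\in\m[[s,t]]$ such that $\tilde\phi\equiv\phi$ modulo $s$, $\chi(\tilde\phi)=\chi(\phi)$, and $\tilde\phi|_{t=0}$ is regular over $\C((s))$.
\end{lm}

\begin{proof}
We may assume that $x=\phi(0)$ is not regular. Put $b=\chi(\phi)$ and $d=\dim\m-r$. Let $k$ be the order of $\delta(b)$, and $n=2k+1$. Let $\chi_n:\m_n\to\lc_n$ be the map induced on $\C[t]/(t^n)$-points, and $Z_n\subset\m_n$ the closed set of jets whose constant term is not regular.

The point $x$ has an irreducible neighbourhood in its fibre which is a complete intersection with rational singularities. By \cite[Theorem 0.1]{Mu}, the jet schemes of such a variety are irreducible. Since regular elements are dense in the fibre, the fibre of $\chi_n|_{Z_n}$ has dimension less than $nd$ at the constant jet $x$. Rescaling $t$ contracts the jet of $\phi$ to $x$. So, by upper semicontinuity, the same bound holds at the jet of $\phi$.

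Every component of a fibre of $\chi_n$ has dimension at least $nd$. Hence there is a curve in this fibre, through the jet of $\phi$, which is not contained in $Z_n$. Lifting a formal branch of it gives $\psi\in\m[[s,t]]$ such that $\psi\equiv\phi$ modulo $s$, $\chi(\psi)\equiv b$ modulo $st^n$, and $\psi|_{t=0}$ is regular over $\C((s))$.

It remains to correct $\psi$. Write $\chi=(p_1,\dots,p_r)$. The matrix $\big(B(\nabla p_i,\nabla p_j)\big)$ has determinant $\delta\circ\chi$, up to a non-zero constant, as one sees on $\la$. Let $\Xi$ be its value at $\psi$. Then $\det\Xi$ is $t^k$ times a unit, so $\Xi^*=t^k\Xi^{-1}$ has entries in $\C[[s,t]]$. For $\tilde\phi=\psi+t^k\sum y_j\nabla p_j(\psi)$ we have
\[
\chi(\tilde\phi)=\chi(\psi)+t^k\Xi y+t^{2k}F(y),
\]
where $F$ is a polynomial map of order at least two. The equation $\chi(\tilde\phi)=b$ becomes
\[
y=t^{-2k}\Xi^*(b-\chi(\psi))-\Xi^*F(y).
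\]
The first term on the right is divisible by $st$, so iteration gives a solution divisible by $st$.
\end{proof}

\begin{prop}\label{prop:approx}
If $(E,\phi)\in\mc M_b$ and $\phi$ takes values in $\m_{rat}$, then $(E,\phi)$ lies in the closure of $\mc M_b^{reg}$.
\end{prop}

\begin{proof}
At each zero of $\delta(b)$, trivialise $E$ and $L$ on the formal disc, and choose $\tilde\phi$ as in Lemma \ref{lm:arc}. Over $\C((t))[s]/(s^i)$, the elements $\phi$ and $\tilde\phi$ are regular, have the same invariants and agree modulo $s$. Since $H\times\mr\to\mr\times_\lc\mr$ is smooth, they are conjugate by elements $h_i\equiv1$ modulo $s$, which can be chosen compatibly as $i$ varies.

Use the $h_i$ to glue $\tilde\phi$ on the discs to the constant family on the complement. This gives a formal deformation of $(E,\phi)$ in $\mc M_b$. By Grothendieck's existence theorem it comes from a family over $\C[[s]]$. The generic member is regular at the zeros of $\delta(b)$, hence everywhere.
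\end{proof}

The following result contains Theorem B.

\begin{thm}
The closure of $\mc M_b^{reg}$ is the open and closed substack of everywhere almost regular Higgs bundles. If non-empty, it has pure dimension
\begin{equation}\label{eq:dim}
\deg L\cdot\sum_{\alpha>0}(m_\alpha+m_{2\alpha}-1)+(g-1)\dim M .
\end{equation}
If all $m_\alpha\geq2$, it equals $\mc M_b$. If some $m_\alpha=1$, $\deg L>0$ and $H^0(X,L)\ne0$, it differs from $\mc M_b$ for some $b$ with $\delta(b)\neq0$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:rat}, almost regular elements lie in $\m_{rat}$. So Propositions \ref{prop:limit} and \ref{prop:approx} identify the closure. It is open because $X$ is proper.

Let $d_i=\deg p_i$. The deformations of a regular Higgs bundle in its fibre are governed by the Lie algebra $\lie j_\phi$ of its smooth automorphism group scheme. This vector bundle fits in the exact sequence
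\[
0\to\lie j_\phi\to E(\Lie H)\to E(\m)\otimes L\to\textstyle\bigoplus_iL^{d_i}\to0 .
\]
Thus $\mc M_b^{reg}$ is smooth of dimension $h^1(\lie j_\phi)-h^0(\lie j_\phi)$. The bundles $E(\Lie H)$ and $E(\m)$ have degree zero, and $\sum d_i=r+\frac12|\Sigma|$. Riemann--Roch gives \eqref{eq:dim}.

If all $m_\alpha\geq2$, then $\m_{rat}=\m$ by Lemma \ref{lm:rat}, and Proposition \ref{prop:approx} applies to all of $\mc M_b$. If some $m_\alpha=1$, then $0$ is not almost regular, by Proposition \ref{prop:rat}. Take the trivial bundle with $\phi=a\otimes\sigma$, where $a\in\la$ is regular and $\sigma$ is a non-zero section of $L$. It has $\delta(b)\neq0$, and it is not almost regular at the zeros of $\sigma$.
\end{proof}

\begin{rk}
The hypothesis $\delta(b)\ne0$ cannot be removed. Let $G_\R$ be a non-trivial complex semisimple group, $g\ge2$, $L$ the canonical bundle and $b=0$. The pairs $(E,0)$ form a substack whose dimension is \eqref{eq:dim}, so they do not all lie in the boundary of the regular locus.
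\end{rk}

\appendix
\section{Lie theory}

As in Section \ref{sec:local}, we take $H=G_\theta$ and $\fl=\Lie M=\h_0+\lie z(\g)$.

\begin{lm}\label{lm:trans}
The group $M$ acts transitively on $\prod_{i=1}^l\Sph_{\alpha_i}$. In particular, the map $\fl\to\bigoplus T_{\alpha_i}$, $\xi\mapsto(\xi\iota_{\alpha_i})$, is onto.
\end{lm}

\begin{proof}
This is a variant of the conjugacy of principal triples in \cite{KR}. Let $v_i\in\Sph_{\alpha_i}$ and $y_i=v_ie_{\alpha_i}$, and write $2\check\rho=\sum k_i\check\alpha_i$. Then $(\sum y_i,2\check\rho,-\sum k_i\theta y_i)$ is an $\lie{sl}_2$-triple. The eigenspaces of $2\check\rho$ for $0$ and $2$ are $\g_0$ and $\bigoplus\g_{\alpha_i}$. So $\sum y_i$ lies in the unique open orbit of $C_G(\la)=M^0A$ in $\bigoplus\g_{\alpha_i}$. Hence $y_i=\alpha_i(a)\Ad(m)e_{\alpha_i}$ for some $m\in M^0$ and $a\in A$. Comparing norms gives $\alpha_i(a)^2=1$. So $a^2\in Z(G)$, which means that $a\in M$.
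\end{proof}

\begin{lm}\label{lm:sl2}
Let $\alpha\in\Sigma$. The reflection $s_\alpha$ fixes every $\xi\in\fl$ with $\xi\iota_\alpha=0$. Its $(-1)$-eigenspace on $\fl$ has dimension $m_\alpha-m_{2\alpha}-1$. The map $v\mapsto[e_\alpha,ve_\alpha]$ is an isomorphism $T_\alpha^{s_\alpha}\cong\g_{2\alpha}$.
\end{lm}

\begin{proof}
The module $\bigoplus_{|k|\le2}\g_{k\alpha}$ over the triple $(e_\alpha,\check\alpha,-\theta e_\alpha)$ has highest weights among $0,2,4$. The Casimir operator commutes with $\theta$, so the isotypic decomposition induces $\fl=\fl^{(0)}\oplus\fl^{(2)}\oplus\fl^{(4)}$. The reflection $s_\alpha$ acts on these summands by $1,-1,1$. Since $\ad(e_\alpha)^2$ kills $\la$, it maps $\fl^{(4)}$ isomorphically onto $\g_{2\alpha}$. The map $\xi\mapsto\xi\iota_\alpha$ is $s_\alpha$-equivariant, with kernel $\fl^{(0)}$. Its image is $T_\alpha$, by Lemma \ref{lm:trans} and conjugation by $W$. The three assertions follow.
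\end{proof}

\begin{lm}\label{lm:onto}
The map $(\C[\la]\otimes\fl)^W\to\mc Q$ is onto. Moreover
\[
\mc Q\cong\bigoplus_\alpha\big(\C[\lc]/(p_\alpha)\big)^{m_{2\alpha}},\qquad p_\alpha=\prod_{\gamma\in W\alpha}\gamma,
\]
where $\alpha$ runs over the simple roots with $m_{2\alpha}>0$.
\end{lm}

\begin{proof}
The reflection $s_\alpha$ acts trivially on $\la_\alpha$. So a $W$-orbit of walls contributes $(\C[\la_\alpha]\otimes T_\alpha^{s_\alpha})^{W_\alpha}$ to $\mc Q$, where $W_\alpha$ is the stabiliser of $\alpha$. By Lemma \ref{lm:sl2} this vanishes unless $2\alpha$ is a root. In that case $\alpha$ belongs to a component of type $BC_n$, and $W\alpha=\{\pm\epsilon_1,\dots,\pm\epsilon_n\}$. This orbit contains exactly one simple root, which we take to be $\alpha$.

The group $W_\alpha$ is generated by the $s_\gamma$ with $\gamma\perp\alpha$. As $2\alpha$ is a longest root of its component, $2\alpha\pm\gamma$ are not roots, so $n(e_\gamma)$ acts trivially on $\g_{2\alpha}$. The isomorphism $T_\alpha^{s_\alpha}\cong\g_{2\alpha}$ does not depend on the sign of $e_\alpha$, and is therefore $W_\alpha$-equivariant. Hence $W_\alpha$ acts trivially on $T_\alpha^{s_\alpha}$. Using the elementary symmetric functions of the $\epsilon_i^2$, we also find $\C[\la_\alpha]^{W_\alpha}=\C[\lc]/(p_\alpha)$. This gives the formula for $\mc Q$, and shows that $\mc Q$ is generated by the constants $v\in T_\alpha^{s_\alpha}$.

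Given such a $v$, Lemma \ref{lm:trans} provides $\xi\in\fl$ with $\xi\iota_\alpha=v$ and $\xi\iota_{\alpha_j}=0$ for the other simple roots. By Lemma \ref{lm:sl2}, the other simple reflections fix $\xi$. The element $s_\alpha\xi-\xi$ kills $\iota_\alpha$, so $s_\alpha$ both fixes it and negates it. Hence it is zero. Thus $\xi\in\fl^W$, and $\xi$ maps to $v$.
\end{proof}

\section{The singularities of the Chevalley morphism}

We use two theorems of Elkik \cite{El}. First, for a flat morphism of complex varieties, the points which are rational singularities of their fibres form an open set. So $\m_{rat}$ is open. Second, a local ring of a complex variety has rational singularities if its quotient by a regular sequence does.

The assertions below depend only on $(\g,\theta)$ and are compatible with products. We may therefore assume that $\g_\R$ is simple and non-compact. Restricted root multiplicities are listed in \cite[Appendix C]{Kn}. Put $\mc N=\chi^{-1}(0)$.

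\begin{lm}\label{lm:rat}
If $m_\alpha\ge2$ for all $\alpha\in\Sigma$, then $\m_{rat}=\m$.
\end{lm}

\begin{proof}
The set $\m_{rat}$ is open and stable under scaling, so it is enough to show that it contains $0$. For complex $\g_\R$, the variety $\mc N$ is the nilpotent cone of a simple Lie algebra, which has rational singularities \cite{He}.

Next let $\g_\R=\lie{su}(p,p+1)$ and $n=2p+1$. Work in $\mathrm{GL}_n$, with $\theta$ equal to conjugation by $\mathrm{diag}(1,-1,\dots,-1,1)$. Here $G_\theta=K$, so $\mc N$ is irreducible. Let $B_K\subset K$ consist of the upper triangular matrices, and $\lie n$ of the strictly upper triangular ones. The space $\lie n\cap\m$ contains a regular nilpotent matrix. So $\tilde{\mc N}=K\times^{B_K}(\lie n\cap\m)\to\mc N$ is a resolution.

The canonical bundle of $\tilde{\mc N}$ is given by the character $\sum_{i<j}(-1)^{j-i}(\epsilon_i-\epsilon_j)$. The coefficient of $\epsilon_i$ is $\sum_{k=1}^{n-i}(-1)^k-\sum_{k=1}^{i-1}(-1)^k$, which vanishes as $n$ is odd. So $\tilde{\mc N}$ has a $K$-invariant volume form. The dualising sheaf of the complete intersection $\mc N$ also has a $K$-invariant generator. The two forms are proportional on the dense orbit. By Kempf's criterion \cite[Theorem 5.10]{KM}, $\mc N$ has rational singularities.

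Each remaining algebra with all $m_\alpha\geq2$ contains one of the preceding ones, with the same real rank and the same restricted Weyl group (see \cite{Be}):
\begin{gather*}
\lie{su}^*(2n)\supset\lie{sl}(n,\C),\qquad \lie e_{6(-26)}\supset\lie{su}^*(6),\qquad \lie{sp}(p,q)\supset\lie{sp}(p,p)\supset\lie{sp}(2p,\C)\ \ (q\ge p),\\
\lie{so}(1,q)\supset\lie{sl}(2,\C)\ \ (q\ge3),\qquad \lie f_{4(-20)}\supset\lie{so}(1,8),\\
\lie{su}(p,q)\supset\lie{su}(p,p+1)\ \ (q>p),\qquad \lie{so}^*(4n+2)\supset\lie{su}(n,n+1),\qquad \lie e_{6(-14)}\supset\lie{su}(2,4).
\end{gather*}
After conjugation, the subalgebra is $\theta$-stable and contains $\la$. Let $\m'\subset\m$ be its isotropy representation. Then $\chi|_{\m'}$ is the Chevalley morphism of $\m'$. So the scheme $\mc N\cap\m'$ is the nilpotent cone of $\m'$, and has dimension $\dim\m'-r$. The linear equations of $\m'$ therefore form a regular sequence on $\mc N$, and Elkik's theorem applies.
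\end{proof}

\begin{prop}\label{prop:rat}
Every almost regular element lies in $\m_{rat}$. If some $m_\alpha=1$, then $\ol K\neq1$, so that $0$ is not almost regular.
\end{prop}

\begin{proof}
By Lemma \ref{lm:rat} we may assume that some $m_\alpha=1$. If $\g_\R$ is split, then $K_1=1$ and almost regular means regular, so both assertions hold. The other possibilities are in the first row of the following table, where $n\geq2$ and $2\le p\le q-2$.
\[
\begin{array}{c|ccccccc}
\g_\R&\lie{su}(n,n)&\lie{so}^*(4n)&\lie e_{7(-25)}&\lie{so}(p,q)&\lie e_{6(2)}&\lie e_{7(-5)}&\lie e_{8(-24)}\\ \hline
\tilde\g_\R&\lie{sl}(n,\C)&\lie{su}^*(2n)&\lie e_{6(-26)}&\lie{so}(1,q-p+1)&\lie{sl}(3,\C)&\lie{su}^*(6)&\lie e_{6(-26)}
\end{array}
\]
The first three algebras are Hermitian of tube type. The Jordan determinant on $\m^+$ is a semi-invariant, whose character is non-trivial on $K$ and trivial on the generic stabiliser $C_K(\la)$. For $\lie{so}(p,q)$ we have $\h_0\subset\lie{so}_q$. In the last three cases $\h$ has a factor $\lie{sl}_2$, to which $\h_0$ projects trivially. Indeed, $\h_0=\lie{so}_8$ for $\lie e_{8(-24)}$, and the other two algebras embed in it with the same $\la$ and the same $\lie{sl}_2$. So $\ol K\neq1$ in every case.

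Suppose that $Z=\m\setminus\m_{rat}$ contains an almost regular element. The set $\Psi(Z)$ is closed and stable under $G_\theta\times\C^\times$. By Lemma \ref{lm:ar} it contains some $\Psi(\kappa(b))$, and by \eqref{eq:kappa} it contains $\Psi(\kappa(0))$. So $Z$ contains a point $x$ of the closed $K_1$-orbit over $\Psi(\kappa(0))$. This point is nilpotent and almost regular, hence non-zero. By Lemma \ref{lm:ar} and Matsushima's theorem, its stabiliser in $K$ is reductive.

Complete $x$ to an $\lie{sl}_2$-triple $(x,h,f)$ with $h\in\h$ and $f\in\m$. The part of $\h^x$ of positive weight is an ideal made of nilpotent elements, so it is zero. Thus all highest weight vectors of positive weight lie in $\m$. An element of $\m$ which centralises the triple maps these vectors to highest weight vectors in $\h$, so it kills them. It then centralises all non-trivial irreducible submodules. These generate a non-zero ideal, hence all of the simple algebra $\g$, and so the element is zero.

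The triple is therefore magical in the sense of \cite{BCGGO}, with canonical real form $\g_\R$. Let $C_x$ be the identity component of its centraliser. By the classification in \cite[\S\S2--4]{BCGGO}, the $C_x$-module $\m^f$ is the isotropy representation of the Cayley real form $\R^k\oplus\tilde\g_\R$. This form has real rank $r$, and $\tilde\g_\R$ is given by the second row of the table.

Consider the slice $\mc S=x+\m^f$. The map $K\times\mc S\to\m$ is smooth, so $\mc N\cap\mc S$ is reduced of codimension $r$ in $\mc S$. It is connected, since the usual action of $\C^\times$ contracts it to $x$. It is also a union of fibres of $\mc S\to\mc S\git C_x$, and each of these has codimension $r$. So it is a single fibre, namely the nilpotent cone of $\tilde\g_\R$. This cone has rational singularities by Lemma \ref{lm:rat}. Hence $x\in\m_{rat}$, a contradiction.
\end{proof}

\end{document}
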